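\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4}
\usepackage{amsmath}
\def\MET{E{\!\!\!/}_T}
\def\gl{\tilde g}
\def\bul{\bullet}

\begin{document}

\title{Optimal selection cuts with exact endpoints for multijet backgrounds to supersymmetry searches at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guchait and Sengupta found by simulation that event-shape cuts strongly suppress the backgrounds to supersymmetry, leaving mainly $t\bar t$+jets. We prove that their cuts exclude $t\bar t$ exactly at leading order, and construct cuts that do so at higher orders. We show that $N+1$ jets can come from $N$ particles of given maximal masses if and only if some weighted spanning tree on the jets has spectral radius at least one. Decay products of different particles may share a jet. The resulting cut on $n$ jets removes $t\bar t$ with up to $n-3$ extra partons, and is optimal among cuts that assume only these masses. With missing energy and any number of jets, the optimal variable needs only polynomially many jet assignments. For a 2.3 TeV gluino with phase-space decay to two quarks and a massless neutralino, the cut that removes $t\bar t$ through next-to-leading order keeps at least 77\% of the parton-level signal. All results are analytic, and no new mass limit is claimed.
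\end{abstract}
\maketitle

\section{Introduction}

Gluinos and squarks would appear at the LHC as several hard jets with missing transverse energy ($\MET$). No such signal has been found, and in the simplest model gluinos lighter than 2.3 TeV are excluded~\cite{atlas}. Heavier gluinos are produced so rarely that a selection must remove standard model (SM) events while losing little signal.

Guchait and Sengupta~\cite{gs} proposed to cut on the transverse thrust $T$ and on the fraction $R_T$ of the scalar sum $H_T$ carried by the leading jets. Their simulation at 7 TeV left 3.7 fb of background in the jets plus $\MET$ channel, about 70\% of it from $t\bar t$+jets. The method was later extended to 8 TeV~\cite{cgs}. This suppression is empirical, as is that of the multivariate selections used today.

Exact rejection comes from kinematic endpoints. The variable $\alpha_T$ has one for dijets~\cite{alphat}. Barr and Gwenlan~\cite{bg} showed that $M_{T2}$ is bounded for processes with one or two SM particles, and noted that their bounds do not apply to $t\bar tj$. Lester and Barr~\cite{mtgen} minimized $M_{T2}$ over all $2^n$ partitions of the jets to define $M_{T{\rm Gen}}$, and asked whether a faster algorithm could be found. Radiation can be handled by also minimizing over jets to be dropped~\cite{alwall,ns}, and there are versions for more parents~\cite{guide,mtn}. These mass bounds assign each jet to a single parent. Their endpoints can therefore fail, even at leading order, when products of two parents enter the same jet.

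In this paper we remove that assumption and solve the resulting problem. We obtain\\
$\bul$ a sharp endpoint in the variables of Ref.~\cite{gs},\\
$\bul$ the optimal cut against $N$ parents on $N+1$ jets, in closed form,\\
$\bul$ the optimal variable for any number of jets with $\MET$, from polynomially many assignments,\\
$\bul$ a bound on the signal loss that is independent of the production mechanism.\\
To our knowledge these results are new. Table~\ref{tab:one} compares them with the earlier endpoints.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lll}
Variable & Extra partons & Shared jets\\
\hline
$M_{T2}$~\cite{bg} & 0 & not treated\\
$M_{T{\rm Gen}}$~\cite{mtgen} & 0 & bound fails\\
$M_{T2}^{\rm min}$~\cite{alwall} & 1 & not treated\\
$M_S$, Eq.~(\ref{eq:MS}) & $n-3$ & allowed\\
$M_{2,k}$, Eq.~(\ref{eq:MNk}) & any $k$ & allowed\\
\end{tabular}
\end{ruledtabular}
\caption{Number of hard partons that may accompany a pair of heavy particles without spoiling the endpoint. Here $n$ is the number of jets used.}
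\label{tab:one}
\end{table}

\section{Signal and Background}

We call the particles leaving the hard process \emph{primaries}. Thus $t\bar t$ with $k$ extra partons has $k+2$ primaries. We use the narrow-width approximation with $m_t=173$ GeV, and count all radiation in a decay among the decay products. A charged lepton may be treated as a jet. A \emph{narrow} jet is a set of collinear massless particles. We first describe the cuts, and then apply them to the backgrounds and the signal.

\medskip\noindent
$\bul$ Transverse thrust (C1): For objects with transverse momenta $\vec q_i$, let~\cite{bsz}
\begin{equation}
H=\sum_i|\vec q_i|,\qquad T=\max_{|\vec n|=1}\frac{\sum_i|\vec q_i\cdot\vec n|}{H}.
\end{equation}

\noindent{\bf Result 1.} \emph{Let two primaries of mass at most $m$ have opposite transverse momenta. Compute $T$ and $H$ from any subset of their decay products, and let $\MET$ be carried by any subset of the others. Then}
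\begin{equation}
(1-T)H\,\big[(1+T)H+2\MET\big]\le 4m^2 .
\label{eq:thrust}
\end{equation}
\emph{Equality can be attained whenever $\MET<H$ and $TH-\MET\ge(H-\MET)/\sqrt2$.}

\emph{Proof.} Let the primaries have transverse momenta $\pm P\vec n$, and let $I\ge\MET$ be the scalar $p_T$ sum of the products not counted in $H$. Boost each primary along the beam to zero rapidity. Energy conservation then gives $H+I\le2\sqrt{P^2+m^2}$. Projection on $\vec n$ gives $2P\le TH+I$. Hence
\[
4m^2\ge(H+I)^2-(TH+I)^2 ,
\]
which implies Eq.~(\ref{eq:thrust}).

For equality, put all particles at zero rapidity. The first primary decays to an invisible particle of momentum $\MET\vec n$ and two visible ones of momentum $(H-\MET)/4$, at angles $\pm\theta_1$ to $\vec n$. The second decays to two visible particles of momentum $(H+\MET)/4$, at angles $\pm\theta_2$ to $-\vec n$. Choose
\[
\cos\theta_1=\frac{TH-\MET}{H-\MET},\qquad \cos\theta_2=\frac{TH+\MET}{H+\MET}.
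\]
The primaries balance, and each has a squared mass equal to a quarter of the left side of Eq.~(\ref{eq:thrust}). Since $\theta_2\le\theta_1\le\pi/4$, the longest signed sum $\sum_i\pm\vec q_i$ lies along $\vec n$, so the thrust is $T$. $\square$

The cuts $T\le0.9$ and $H_T\ge900$ GeV of Ref.~\cite{gs} make the left side at least $(392~{\rm GeV})^2$, whereas $2m_t=346$ GeV. They therefore exclude leading-order $t\bar t$ with narrow jets, in every decay mode. One extra parton destroys this endpoint. If the three primaries have equal, large $p_T$ and lie at $120^\circ$, then $T\to2/3$ while $H$ grows without limit. Higher orders need a different variable.

\medskip\noindent
$\bul$ Shared jets (C2): Choose $n$ disjoint closed cones in rapidity and azimuth, for example around anti-$k_T$ jet axes. Their radii are arbitrary. Let $H_i>0$ be the scalar $p_T$ sum in cone $i$, and define
\begin{equation}
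s_{ij}=2H_iH_j\min\,(\cosh\Delta y-\cos\Delta\phi)>0 ,
\label{eq:s}
\end{equation}
where the minimum is over one point in each cone. These quantities are infrared and collinear safe if the axes are. For narrow jets with momenta $q_i$ and vanishing radii, $s_{ij}=2q_i\cdot q_j$ is the squared dijet mass.

A \emph{sharing} is an $n\times N$ matrix $x_{ia}\ge0$ with $\sum_ax_{ia}=1$, analogous to Tkachov's recombination matrix for jet finding~\cite{tkachov}. We call the jets \emph{compatible} with masses $\mu_1,\dots,\mu_N\ge0$ if some sharing satisfies
\begin{equation}
Q_a\equiv\sum_{i<j}s_{ij}x_{ia}x_{ja}\le\mu_a^2,\qquad a=1,\dots,N.
\label{eq:Q}
\end{equation}

\noindent{\bf Lemma.} \emph{If all particles in the cones descend from $N$ primaries of masses at most $\mu_a$, the jets are compatible with these masses. Conversely, compatible narrow jets can be produced by the decays of $N$ such primaries.}

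\emph{Proof.} Let $x_{ia}$ be the fraction of $H_i$ that comes from primary $a$. Its squared mass is a sum of nonnegative scalar products of the momenta of its products. Keep only the pairs that lie in two different cones. For any two particles, massive or not,
\[
q\cdot q'\ge p_Tp_T'(\cosh\Delta y-\cos\Delta\phi),
\]
so these pairs contribute at least $Q_a$. For the converse, give primary $a$ the momentum $\sum_ix_{ia}q_i$, whose square is $Q_a$. $\square$

Neutrinos, lost leptons and energy outside the cones do not affect the first statement. Neither does undermeasurement of the $H_i$. If pileup or mismeasurement increases each $H_i$ by at most a factor $1+\delta$, it holds with $\mu_a\to(1+\delta)\mu_a$.

\medskip\noindent
$\bul$ Spanning-tree cut (C3): Any $n\le N$ jets are compatible, since each can be its own primary. The first nontrivial case is $n=N+1$.

Let $\tau$ be a tree on the $N+1$ jets, with its $N$ edges labelled by the $N$ primaries, one each. Define the symmetric matrix $A^\tau$ by $A^\tau_{ij}=\mu_a/\sqrt{s_{ij}}$ if $ij$ is the edge labelled $a$, and by zero otherwise. Set
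\begin{equation}
\Lambda=\max_\tau\lambda_{\max}(A^\tau).
\label{eq:Lambda}
\end{equation}

\noindent{\bf Result 2.} \emph{The $N+1$ jets are compatible with $\mu_1,\dots,\mu_N$ if and only if $\Lambda\ge1$.}

The proof combines two ideas from other fields. Cycle elimination is adapted from linear scheduling problems~\cite{lst}. The link between incidence weights and spectral radii is due to Lu and Man~\cite{luman}.

\emph{Proof.} Suppose first that the jets are compatible. Join jet $i$ to primary $a$ whenever $x_{ia}>0$. Among the sharings obeying Eq.~(\ref{eq:Q}), take one for which this graph has the fewest edges.

\emph{The graph has no cycle.} Suppose it has a cycle $i_1,a_1,\dots,i_\ell,a_\ell$, and put $i_{\ell+1}=i_1$. Let $g_r$ and $h_r$ be the derivatives of $Q_{a_r}$ with respect to $x_{i_ra_r}$ and $x_{i_{r+1}a_r}$. Both are positive, because both jets have a share in $a_r$. Set $c_1=1$ and $c_{r+1}=c_rg_r/h_r$, and shift
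\[
x_{i_ra_r}\to x_{i_ra_r}+tc_r,\quad x_{i_{r+1}a_r}\to x_{i_{r+1}a_r}-tc_{r+1}
\]
for $r=1,\dots,\ell$. The terms linear in $t$ cancel, so $Q_{a_r}$ changes by exactly
\[
-t^2c_rc_{r+1}s_{i_ri_{r+1}}\le0 .
\]
Only the sum of row $i_1$ changes, by $t(c_1-c_{\ell+1})$. Choose the sign of $t$ to make this nonnegative, and increase $|t|$ until an entry vanishes. Then scale row $i_1$ down to unit sum, which increases no $Q_a$. The new sharing has fewer edges, a contradiction.

\emph{A tree with $\lambda_{\max}\ge1$ exists.} We use induction on $N$. Suppose some primary touches at most one jet, which cannot happen for $N=1$. Delete it together with that jet, or with any jet if it touches none. The remaining $N$ jets are compatible with the remaining $N-1$ masses, so they carry a tree with $\lambda_{\max}\ge1$. Attach the deleted jet by an edge with the deleted label. This cannot lower $\lambda_{\max}$.

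Otherwise every primary touches at least two jets, and the graph has at least $2N$ edges. It has $2N+1$ vertices and no cycle. It is therefore a tree in which each primary touches exactly two jets, and it defines a labelled tree $\tau$ on the jets. On the edge $ij$ labelled $a$, Eq.~(\ref{eq:Q}) reads $\sqrt{x_{ia}x_{ja}}\le A^\tau_{ij}$. Since $\tau$ has no cycle, there is a positive vector $v$ with $v_j/v_i=\sqrt{x_{ia}/x_{ja}}$ on every edge. Then
\[
(A^\tau v)_i\ge\sum_ax_{ia}v_i=v_i .
\]
Hence $v^TA^\tau v\ge v^Tv$ and $\lambda_{\max}\ge1$.

\emph{Converse.} Let $\lambda=\lambda_{\max}(A^\tau)\ge1$. By the Perron--Frobenius theorem, the edges of positive weight have a connected component $C$ with a positive eigenvector $v$ of eigenvalue $\lambda$. For each edge $ij$ of $C$, with label $a$, set
\[
x_{ia}=\frac{A^\tau_{ij}v_j}{\lambda v_i},\qquad x_{ja}=\frac{A^\tau_{ij}v_i}{\lambda v_j}.
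\]
The rows in $C$ sum to one, and $Q_a=\mu_a^2/\lambda^2\le\mu_a^2$. There remain $N+1-|C|$ jets and equally many primaries. Give one jet to each. $\square$

The cut C3 is $\Lambda<1$. By the Lemma it removes every event made by $N$ primaries of masses at most $\mu_a$. It is also \emph{optimal} in the following sense. Consider any cut on the same narrow jets that removes all such events, whatever the momenta and decay modes of the primaries. Every event that it keeps is also kept by C3.

The spectrum of a tree is symmetric about zero, so $2\lambda_{\max}^2\le{\rm tr}(A^\tau)^2$. This gives the useful bound
\begin{equation}
\Lambda^2\le\max_\tau\sum_a\frac{\mu_a^2}{s_{\tau(a)}}\le\frac{\bar\mu^2}{\min s_{ij}},\qquad\bar\mu^2=\sum_a\mu_a^2 ,
\label{eq:frob}
\end{equation}
where $\tau(a)$ is the edge labelled $a$.

\medskip\noindent
{\bf\underline{$\bul$ Jets:}} For $t\bar t$+jets, take two masses equal to $m_t$ and $n-3$ equal to zero. Only two edges then have nonzero weight. If they are $ij$ and $jl$, then $\lambda_{\max}^2=m_t^2(1/s_{ij}+1/s_{jl})$. Two disjoint edges give less than the best adjacent pair. Thus $\Lambda=m_t/M_S$, with
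\begin{equation}
\frac1{M_S^2}=\max_{i,j,l\ {\rm distinct}}\left(\frac1{s_{ij}}+\frac1{s_{jl}}\right).
\label{eq:MS}
\end{equation}
\emph{The cut $M_S>m_t$ on $n$ jets removes $t\bar t$ with up to $n-3$ extra partons.}

A correction of relative order $\alpha_s^k$ to the production has at most $k$ real partons. The selected $t\bar t$ cross section therefore vanishes through relative order $\alpha_s^{n-3}$, with arbitrary radiation in the decays. The cut $R_T\le0.85$ in the jets plus $\MET$ channel of Ref.~\cite{gs} already requires five jets. Adding $M_S>m_t$ on those jets extends the exclusion of $t\bar t$ from leading order through next-to-next-to-leading order.

Taking every $\mu_a=m_t$ removes \emph{all} SM processes with at most $n-1$ primaries, including $t\bar tW$, $tbW$ and $W/Z$+jets. In this version each light parton may also shower up to a mass $m_t$. In either version one may try all sets of $n$ jets in the event, and keep the event if any set passes.

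\medskip\noindent
{\bf\underline{$\bul$ Jets + $\MET$:}} Now take any number $n$ of narrow jets with distinct directions. The background has $N$ massive primaries, whose invisible products carry the $\MET$, and at most $k$ visible massless partons. Write $m(P)=\sqrt{P^2}$ and define
\begin{equation}
M_{N,k}=\inf_{D,x,K}\ \max_a\ m\Big(\sum_{i\notin D}x_{ia}q_i+K_a\Big).
\label{eq:MNk}
\end{equation}
Here $D$ is a set of at most $k$ dropped jets and $x$ is a sharing of the others. The $K_a$ lie in the closed forward cone, and their transverse parts add up to the missing momentum.

If the massive primaries have masses at most $\mu$, then $M_{N,k}\le\mu$. To see this, drop the jets containing the partons and use the true $x$ and $K$. Conversely, every choice of $D,x,K$ describes an event of this type. So $M_{N,k}$ is the largest variable with this endpoint. For $N=2$, the infimum over $K$ is $M_{T2}$ with zero test mass~\cite{ch,guide}. Restricting $x$ to 0 or 1 with $k=0$ then gives $M_{T{\rm Gen}}$.

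That restriction matters. Take two jets with momenta $w(\frac{13}5,\pm\frac{12}5,-1,0)$, further particles with momenta $b_r(1,0,1,0)$ and $\sum_rb_r=2w$, and $\MET=0$. This event is balanced. Putting the two jets on the same side costs a squared mass of at least $576w^2/25$, more than any other partition. Hence
\[
M_{T{\rm Gen}}^2=\frac{36w}5\min_S\max\Big(\sum_{r\in S}b_r,\sum_{r\notin S}b_r\Big).
\]
With $b=(w,w)$, the event comes from two parents of squared mass $36w^2/5$. If the two collinear particles are seen as one jet, $M_{T{\rm Gen}}$ exceeds that mass by a factor $\sqrt2$. For general $b_r$ the formula encodes the Partition problem, so computing $M_{T{\rm Gen}}$ on arbitrary lists of momenta is NP-hard. Allowing shared jets also removes the exponential search.

\medskip\noindent{\bf Result 3.} \emph{For fixed $N$ and $k$, the infimum in Eq.~(\ref{eq:MNk}) can be restricted to $O(n^{k+3N(N-1)/2})$ assignments, each with at most $N(N-1)/2$ shared jets. For $t\bar t$ with $k$ partons, $O(n^{k+3})$ assignments with one shared jet suffice.}

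\emph{Proof.} We use hyperplane separation, as in vector partition problems~\cite{hor}. For a forward causal vector $P$, we have $m(P)=\inf_uu\cdot P$ over four-velocities $u$. Fix $\epsilon>0$, and choose $D,x,K$ and $u_a$ such that
\begin{equation}
L_a\equiv u_a\cdot\Big(\sum_{i\notin D}x_{ia}q_i+K_a\Big)\le M_{N,k}+\epsilon
\label{eq:L}
\end{equation}
for all $a$. We may take the $u_a$ generic, so that for each pair $a\ne b$ the ratios $\rho_i=u_a\cdot q_i/u_b\cdot q_i$ are distinct. Keeping $D,K,u$ fixed, replace $x$ by a sharing that minimizes $\sum_aL_a$ subject to Eq.~(\ref{eq:L}). Every mass is still at most $M_{N,k}+\epsilon$.

Suppose that $x_{ia}>0$ and $x_{jb}>0$ with $\rho_i>\rho_j$. For small $t>0$, move a fraction $t/(u_b\cdot q_i)$ of jet $i$ from $a$ to $b$, and a fraction $t/(u_b\cdot q_j)$ of jet $j$ from $b$ to $a$. Then $L_b$ is unchanged and $L_a$ falls by $t(\rho_i-\rho_j)$, a contradiction.

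Each pair $a,b$ therefore has a pivot jet $j$, such that $a$ uses only jets with $\rho_i\le\rho_j$ and $b$ uses only jets with $\rho_i\ge\rho_j$. These are the two sides of the hyperplane $(u_a-\rho_ju_b)\cdot q=0$, which contains $q_j$ and no other jet. Only the pivot can be shared by $a$ and $b$.

For given $j$, the normals to such hyperplanes form a three-dimensional space. The other jets divide it by at most $n-1$ planes through the origin into $O(n^2)$ regions, which can be listed in polynomial time. There are thus $O(n^3)$ choices per pair and $O(n^k)$ choices of $D$. This finite list does not depend on $\epsilon$, so we can let $\epsilon\to0$. $\square$

The minimization left for each assignment has a size independent of $n$. For $N=2$, with pivot $j$ and summed momenta $P_A,P_B$ on its two sides, it is
\begin{equation}
\min_{0\le z\le1}M_{T2}\big(P_A+zq_j,\ P_B+(1-z)q_j\big).
\end{equation}
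For $n=k+3$ the Lemma and Result 2 give $M_{2,k}\ge M_S$. The cut $M_{2,k}>m_t$ then keeps every event kept by $M_S>m_t$.

\medskip\noindent
{\bf\underline{$\bul$ Signal efficiency:}} Let two heavy particles be produced with arbitrary momenta, including any recoil, and let them decay independently and isotropically. Select $n$ massless partons by their positions in the decay chains, and treat them as narrow jets. Let $e_i$ be the energy of parton $i$ in the rest frame of its heavy ancestor. Put $\kappa_r=\sum_i\langle1/e_i\rangle$, summed over the selected partons of decay $r=1,2$.

\medskip\noindent{\bf Result 4.} \emph{The probability of failing C3 satisfies}
\begin{equation}
P_{\rm fail}\le\sum_{\rm same\ decay}P(s_{ij}\le\bar\mu^2)+\frac{\bar\mu^2}4\kappa_1\kappa_2 .
\label{eq:loss}
\end{equation}
\emph{The right side does not depend on the production mechanism. For $\gl\to q\bar q\tilde\chi^0_1$ with gluino mass $M$, a massless neutralino and a phase-space decay,}
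\begin{equation}
P_{\rm fail}\le20\,\bar\mu^2/M^2 .
\label{eq:twenty}
\end{equation}

\emph{Proof.} By Eq.~(\ref{eq:frob}), failure requires some $s_{ij}\le\bar\mu^2$. For a pair from the same decay, the probability of this is Lorentz invariant. Now take $i$ from the first decay and $j$ from the second. Let $u_1$ be the four-velocity of the first parent, and $\eta$ the relative rapidity of the two parents. Averaging over the orientation of the first decay makes $s_{ij}$ uniform on $[0,4e_i\,q_j\cdot u_1]$. Averaging over that of the second gives
\begin{align}
\Big\langle\frac1{q_j\cdot u_1}\Big\rangle&=\frac1{2e_j}\int_{-1}^1\frac{dc}{\cosh\eta-c\sinh\eta}\nonumber\\
&=\frac{\eta}{e_j\sinh\eta}\le\frac1{e_j}.
\label{eq:mean}
\end{align}
Thus $P(s_{ij}\le t)\le\frac t4\langle1/e_i\rangle\langle1/e_j\rangle$, and summing over pairs proves Eq.~(\ref{eq:loss}).

In massless three-body phase space, $y=2e_i/M$ has density $2y$ on $[0,1]$. So $\langle1/e_i\rangle=4/M$ and $\kappa_r=8/M$. For the quark pair of one gluino, $P(s_{ij}\le t)=2t/M^2-t^2/M^4$ when $t\le M^2$. The two terms of Eq.~(\ref{eq:loss}) are at most $4\bar\mu^2/M^2$ and $16\bar\mu^2/M^2$. $\square$

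Table~\ref{tab:two} gives the resulting efficiencies. They refer to C3 alone, before jet thresholds and other cuts.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lllll}
$M$ (TeV) & 2.0 & 2.3 & 2.5 & 3.0\\
\hline
$t\bar t$ + 1 parton removed & 70 & 77 & 80 & 86\\
Any 3 SM primaries removed & 55 & 66 & 71 & 80\\
\hline
Leading term at threshold & 85 & 89 & 90 & 93\\
\end{tabular}
\end{ruledtabular}
\caption{Efficiency (\%) of C3 for the four-jet gluino signal. The first two rows are lower bounds from Eq.~(\ref{eq:twenty}), with $\bar\mu^2=2m_t^2$ and $3m_t^2$. The last row is $1-20m_t^2/M^2$ from Eq.~(\ref{eq:asym}), and is not a bound.}
\label{tab:two}
\end{table}

In the same model the leading loss can be found exactly. Put $t=\max_a\mu_a^2$. As $t/M^2\to0$ with the distribution of $\eta$ fixed,
\begin{equation}
P_{\rm fail}=\Big(4+16\Big\langle\frac\eta{\sinh\eta}\Big\rangle\Big)\frac t{M^2}+o\Big(\frac t{M^2}\Big).
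\label{eq:asym}
\end{equation}

\emph{Proof.} The cut fails if some $s_{ij}\le t$, since that edge can carry the largest mass. Conversely, fix $\delta>0$ and put $C=2(1+\delta)/\delta$. By Eq.~(\ref{eq:frob}) with three edges, failure requires either one $s_{ij}\le(1+\delta)t$ or two different pairs with $s_{ij}\le Ct$.

The second possibility has probability $o(t)$. If each pair lies within one decay, the two are independent and the probability is $O(t^2)$. Otherwise one pair $ij$ joins the two decays. Condition on everything except the angle between $q_i$ and $q_j$ in the rest frame of the first parent. At zero angle the other five invariants are almost surely positive. The conditional probability therefore vanishes for small enough $t$. It is also at most $Ct/(4e_i\,q_j\cdot u_1)$, whose coefficient has a finite mean, so dominated convergence applies.

The six single-pair probabilities therefore add to leading order. The two pairs within a decay give $2t/M^2$ each. By Eq.~(\ref{eq:mean}) and dominated convergence, the other four give $4\langle\eta/\sinh\eta\rangle t/M^2$ each. Letting $\delta\to0$ completes the proof. $\square$

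Since C3 is optimal, no cut on these four jets that removes the same class of events can lose less signal.

\section{Conclusions}

The cuts of Ref.~\cite{gs} lie beyond an exact endpoint of leading-order $t\bar t$ production, Eq.~(\ref{eq:thrust}). The spanning-tree cut extends exact rejection to every process with fewer primaries than jets. For $t\bar t$+jets it reduces to the simple variable $M_S$. The order reached cannot be raised by assuming masses alone, because $n$ primaries can produce any $n$ narrow jets.

Compared with the earlier mass bounds~\cite{bg,mtgen,alwall,ns,guide,mtn}, the endpoints survive the sharing of jets and are optimal under that weaker assumption. For $M_S$ and $\Lambda$ they also hold for cones of finite size. The variable $M_{2,k}$ replaces the $2^n$ partitions of $M_{T{\rm Gen}}$ by polynomially many. Barr and Gwenlan~\cite{bg} cautioned that a three-parent bound loses the dijet signal. For the four-jet gluino signal, Eq.~(\ref{eq:asym}) shows that removing all three-parent backgrounds costs only a fraction of order $m_t^2/M^2$.

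These are kinematic results. We have performed no simulation, and we do not derive a mass reach or improve the experimental limit of Ref.~\cite{atlas}. The cuts do not remove $Z(\to\nu\bar\nu)$ with $n$ partons, or $t\bar t$ with $n-2$ partons. The bound (\ref{eq:twenty}) is uninformative near the 1.1 TeV mass considered in Ref.~\cite{gs}, and becomes useful at the masses now being probed. Off-shell top quarks and hadronization between different primaries will populate the region beyond the endpoints. Flavour tagging and the $W$ mass constraint use information outside our definition of optimality, and could improve the selection further. Turning these results into a discovery reach requires a simulation of all these effects.

\end{document}
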